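# Phonon corrections to the Yosida law for the spin susceptibility in the BCS-BEC crossover regime of a superfluid Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the uniform spin susceptibility $\chi$ of a superfluid Fermi gas departs from the Yosida function $\chi_{\rm Yosida}$. Within an extended $T$-matrix approximation, Tajima, Hanai, and Ohashi found that the two agree far below the transition temperature $T_c$. They attributed the smaller $\chi$ found at higher temperatures to singlet pairing of Bogoliubov quasiparticles. Using only the standard low-energy properties of a superfluid, we show that $\ln(\chi/\chi_{\rm Yosida})=-AT^3-A'T^4+O(T^5)$ at any interaction strength, and we express both coefficients exactly through ground-state quantities. The deviation is caused by thermal phonons. At unitarity, scale invariance gives $A>0$ for any quasiparticle dispersion, so the suppression persists to arbitrarily low temperatures. In the BEC regime, we obtain the deviation throughout the superfluid phase, to leading order in the scattering length. There it changes sign, and $\chi$ exceeds $\chi_{\rm Yosida}$ near $T_c$.

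## I. Introduction

An ultracold Fermi gas can be tuned continuously from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of molecules [1,2]. Since singlet pairs do not respond to a Zeeman field, the spin susceptibility $\chi$ probes pairing along this crossover, and it has been measured in $^6$Li gases [3,4]. In BCS theory, $\chi$ is the Yosida function [5], which counts thermally excited Bogoliubov quasiparticles (bogolons).

Tajima, Hanai, and Ohashi [6] examined strong-coupling corrections to this result in an extended $T$-matrix approximation (ETMA). On the BCS side and at unitarity, they found $\chi\simeq\chi_{\rm Yosida}$ below about $0.5T_c$, and $\chi<\chi_{\rm Yosida}$ above it. They explained this superfluid spin-gap phenomenon by fluctuating singlet pairs of bogolons. The ETMA has no small parameter in the crossover, and it produces an artificial jump at $T_c$.

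Self-consistent $T$-matrix theory [7] and lattice simulations [8–10] have mapped out $\chi$ near and above $T_c$. However, an exponentially small susceptibility is hard to resolve numerically. To our knowledge, the law by which $\chi$ approaches the Yosida form has not been obtained. The known controlled correction is Leggett's Fermi-liquid factor [11], which applies at weak coupling and tends to unity exponentially as $T\to0$.

The missing ingredient is the phonon. Its coupling to gapped excitations was found by Landau and Khalatnikov [12]. Castin, Sinatra, and Kurkjian [13] revised it and applied it to damping in Fermi gases (see also Ref. [14]). Thermal phonons are known to shift the roton energy of helium [15] and the energy of a weakly coupled Bose polaron [16] by terms of order $T^4$. The evaluation of such shifts from forward scattering on Goldstone bosons is also familiar from nucleons in a pion gas [17].

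In this paper, we build on these ideas to obtain three results:

1. A formula for the first two corrections to the Yosida law, valid at any coupling.
2. A positivity property of this formula, which fixes the sign of the deviation at unitarity without knowledge of the spectrum.
3. The deviation at all temperatures up to $T_c$ in the BEC regime.

Section II formulates the low-temperature expansion and estimates its error. Section III derives the first two results, and Sec. IV derives the third. We set $\hbar=k_B=1$ and use a unit volume.

## II. Formulation

We consider a uniform three-dimensional gas with the Hamiltonian

$$
H=\int d^3r\Big[\sum_{\sigma=\pm1}\psi_\sigma^\dagger\Big(-\frac{\nabla^2}{2m}-\mu-\sigma h\Big)\psi_\sigma-U\psi_+^\dagger\psi_-^\dagger\psi_-\psi_+\Big], \tag{1}
$$

where $U$ is eliminated in favor of the scattering length $a_s$. The total density is $n=k_F^3/3\pi^2$, and $\varepsilon_F=T_F=k_F^2/2m$. In terms of the pressure $P$, the susceptibility is $\chi=\partial^2P/\partial h^2$ at $h=0$.

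Besides Galilean and spin-rotation invariance, we assume the usual properties of this superfluid:

- **(i)** Its only gapless mode is the phonon, whose velocity obeys $mc^2=n\,d\mu/dn$.
- **(ii)** The lowest excitations with spin form an isotropic spin-1/2 branch $E_p(\mu)$, which is smooth near its minimum $\Delta>0$ at $p=k_0$. Apart from a bogolon accompanied by phonons, all other excitations with spin start strictly above $\Delta$.
- **(iii)** Long-wavelength phonons are described by a local derivative expansion.

Here $E_p$ is the exact excitation energy at $T=h=0$. In particular, $\Delta$ is the excitation gap, not the order parameter. We define

$$
\chi_{\rm Yosida}=\frac{1}{2T}\sum_{\mathbf p}{\rm sech}^2\frac{E_p}{2T}\simeq\frac{2}{T}\sum_{\mathbf p}f_p,\qquad f_p=e^{-E_p/T}. \tag{2}
$$

Reference [6] uses temperature-dependent ETMA parameters in this function, whereas Eq. (2) is independent of any approximation scheme.

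In this section and the next, bogolon momenta are restricted to a fixed neighborhood of the minimum. We choose it so that the group velocity $V=\partial E_p/\partial p$ stays below $c$ in magnitude and phonon emission is forbidden. The region outside it, and the last step in Eq. (2), give exponentially small relative corrections. Brackets $\langle\cdots\rangle$ denote averages with weight $f_p$.

Since $h$ couples to a conserved spin, the cluster expansion in the number of bogolons can be sorted by the total spin $S$ of a cluster:

$$
P=P_{\rm b}+T\sum_S b_S\,\frac{\sinh[(2S+1)h/T]}{\sinh(h/T)}. \tag{3}
$$

The background pressure $P_{\rm b}$ and the coefficients $b_S$ depend only on $T$ and $\mu$. Two derivatives with respect to $h$ give

$$
T\chi=2b_{1/2}+8b_1+\cdots. \tag{4}
$$

Two-bogolon clusters contribute to $b_0$ and $b_1$, and $b_0$ is absent from Eq. (4). Thus singlet pairs of bogolons do not affect $\chi$ at the two-body level. They do not deplete the unpaired bogolons, whose number is not conserved.

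By (ii), the ratio $b_1/b_{1/2}$ is exponentially small. All power-law corrections therefore come from $b_{1/2}$, which is the partition function of one bogolon in the phonon gas.

Let $2\varphi$ be the phase of the order parameter. When the first derivatives of $\varphi$ are constant, the system is a ground state moving with velocity $\nabla\varphi/m$. Its chemical potential in the rest frame is

$$
X=\mu-\dot\varphi-\frac{(\nabla\varphi)^2}{2m}. \tag{5}
$$

Galilean invariance then fixes the phonon Lagrangian to be the ground-state pressure $P_0(X)$ [18]. It also fixes the bogolon Hamiltonian [12–14],

$$
{\cal H}=E_p(X)+\frac{\mathbf p\cdot\nabla\varphi}{m}, \tag{6}
$$

where products of momentum and position are symmetrized. Both expressions are exact up to terms containing second or higher derivatives of $\varphi$.

Expanding $P_0(X)$ gives the phonon propagator

$$
D(\mathbf q,i\nu)=\frac{mc^2}{n}\,\frac{1}{\nu^2+\omega_q^2},\qquad \omega_q=cq, \tag{7}
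$$

where $\nu$ is a boson Matsubara frequency. We write $E_\mu$ and $E_{\mu\mu}$ for derivatives of $E_p$ with respect to $\mu$ at fixed $p$. Equation (6) contains a one-phonon vertex $iM_{\mathbf p}$, with $M_{\mathbf p}=\omega E_\mu+\mathbf p\cdot\mathbf q/m$. It also contains the two-phonon term $\frac12E_{\mu\mu}\dot\varphi^2-E_\mu(\nabla\varphi)^2/2m$.

To first order in $f_p$, the phonon self-energy is therefore $\Pi=2\sum_{\mathbf p}f_p{\cal A}$, where

$$
{\cal A}(\mathbf p;\mathbf q,\omega)=\omega^2E_{\mu\mu}-\frac{q^2}{m}E_\mu
+\frac{M_{\mathbf p+\mathbf q/2}^2}{\omega+E_{\mathbf p}-E_{\mathbf p+\mathbf q}}
-\frac{M_{\mathbf p-\mathbf q/2}^2}{\omega+E_{\mathbf p-\mathbf q}-E_{\mathbf p}}. \tag{8}
$$

The corresponding change in the pressure is $-\frac T2\sum_{\mathbf q,\nu}D\,\Pi$. By Eq. (3), this equals $2T\,\delta b_{1/2}$.

To perform the frequency sum, let $\eta=E_{\mathbf p+\mathbf q}-E_{\mathbf p}$ and $N_q=(e^{\omega_q/T}-1)^{-1}$. Summing the residues at $\pm\omega_q$ and $\eta$, and using $f_{\mathbf p}=e^{\eta/T}f_{\mathbf p+\mathbf q}$, we find

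$$
\begin{aligned}
T\sum_\nu\frac{1}{\nu^2+\omega_q^2}\,\frac{f_{\mathbf p}-f_{\mathbf p+\mathbf q}}{i\nu-\eta}
={}&\frac{N_q(f_{\mathbf p}-f_{\mathbf p+\mathbf q})}{2\omega_q}\Big[\frac{1}{\omega_q-\eta}-\frac{1}{\omega_q+\eta}\Big]\\
&-\frac{1}{2\omega_q}\Big[\frac{f_{\mathbf p}}{\omega_q+\eta}+\frac{f_{\mathbf p+\mathbf q}}{\omega_q-\eta}\Big].
\end{aligned} \tag{9}
$$

The frequency dependence of the vertices only changes the residues. The terms without $N_q$ are Boltzmann factors multiplied by temperature-independent energy shifts. They renormalize the ground-state dispersion and are already contained in $E_p$. The remaining terms give

$$
\ln\frac{b_{1/2}}{\sum_{\mathbf p}f_p}=-\frac1T\sum_{\mathbf q}\frac{mc^2}{n}\,\frac{N_q}{2\omega_q}\,\big\langle{\cal A}(\mathbf p;\mathbf q,\omega_q)\big\rangle . \tag{10}
$$

The last two terms of Eq. (8) are the values of a single function at $\mathbf p\pm\mathbf q/2$. Their $O(q)$ parts cancel, so that ${\cal A}=O(q^2)$. Since thermal phonons have $q\sim T/c$, Eq. (10) is of order $T^3$.

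We now check that the omitted contributions are $O(T^5)$ or smaller. They are of three kinds.

First, there are couplings with more derivatives. The general one-phonon coupling is Hermitian and spin independent. Its matrix element is thus $iM_{\rm odd}+M_{\rm even}$, where the two real functions are odd and even in $(\mathbf q,\omega)$, and $M_{\rm even}=O(q^2)$. Only its squared modulus, $M^2+O(q^4)$, enters Eq. (8). The forward two-phonon coupling is even in $(\mathbf q,\omega)$ because $\varphi$ is real. These terms, like the curvature of the phonon branch, change Eq. (10) by a relative amount $O(q^2)$, that is, by $O(T^5)$.

Second, a single phonon line can join the bogolon to a thermal phonon loop. This line carries $\mathbf q=\nu=0$, and that mode of $\varphi$ decouples. The diagram is therefore absent at fixed $\mu$. The change of $\mu$ at fixed density is included in Sec. III.

Third, there are higher loops. Because $|V|<c$, the denominators in Eq. (8) are of order $q$. The one-phonon coupling can then be removed by a unitary transformation whose generator is linear in $\varphi$ and of order $q^0$. Each further commutator in the bogolon variables adds one factor of $\varphi$ and one factor of $q$. The temperature-independent contractions renormalize the ground-state parameters.

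After this transformation, every bogolon vertex has at least two phonon legs, each carrying a power of $q$. Each phonon line then contributes $T^4$. Each time integral along the bogolon line contributes $T^{-1}$, and each space-time integral at a pure phonon vertex contributes $T^{-4}$. Equation (10) is the term of order $T^3$. The next diagrams are of order $T^6$ and $T^7$, up to logarithms.

## III. Low-temperature spin susceptibility in the BCS-BEC crossover regime

We introduce

$$
u=\hat{\mathbf p}\cdot\hat{\mathbf q},\qquad s=V/c,\qquad y=mcE_\mu .
$$

At $\omega=cq$, the vertex is $M=q(y+pu)/m$, and Eq. (8) becomes

$$
{\cal A}=\frac{q^2}{m}\Big[mc^2E_{\mu\mu}-E_\mu+\frac{1}{mc}\,\hat{\mathbf q}\cdot\nabla_{\mathbf p}\frac{(y+pu)^2}{1-su}\Big]+O(q^4). \tag{11}
$$

Let ${\cal K}$ be the thermal average of the square bracket. With the phonon energy density ${\cal E}=\sum_{\mathbf q}\omega_qN_q=\pi^2T^4/30c^3$, the right-hand side of Eq. (10) is $-{\cal E}{\cal K}/2nT$.

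Integration by parts replaces $\hat{\mathbf q}\cdot\nabla_{\mathbf p}$ in the average by $Vu/T$. Expanding $(1-su)^{-1}$ as a geometric series, we obtain the angular integral

$$
\frac12\int_{-1}^1du\,\frac{su\,(y+pu)^2}{1-su}=\frac23\,syp+s^2\Big[\frac{y^2}{3}+\Lambda(s)(p+sy)^2\Big], \tag{12}
$$

where

$$
\Lambda(s)=\sum_{j=0}^\infty\frac{s^{2j}}{2j+5}\ge\frac15 . \tag{13}
$$

It is convenient to use the density as the variable. We define

$$
{\cal D}_n=n\frac{\partial}{\partial n}=mc^2\frac{\partial}{\partial\mu},\qquad {\cal D}_p=p\frac{\partial}{\partial p},\qquad \Gamma={\cal D}_n\ln c .
$$

Then $cy={\cal D}_nE$ and $m^2c^4E_{\mu\mu}={\cal D}_n^2E-2\Gamma{\cal D}_nE$. Hence

$$
\begin{aligned}
mc^2{\cal K}={}&\big\langle{\cal D}_n^2E-(1+2\Gamma){\cal D}_nE\big\rangle+\frac{2}{3T}\big\langle({\cal D}_nE)({\cal D}_pE)\big\rangle\\
&+\frac1T\Big\langle V^2\Big[\frac{y^2}{3}+\Lambda(p+sy)^2\Big]\Big\rangle .
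\end{aligned} \tag{14}
$$

We next pass from fixed $\mu$ to fixed $n$. The phonon pressure ${\cal E}/3$ is proportional to $c^{-3}$, so it changes the density by $-\Gamma{\cal E}/mc^2$. This change is compensated by the shift $\delta\mu=\Gamma{\cal E}/n$, which adds $-\langle E_\mu\rangle\delta\mu/T$ to $\ln\chi$. The result is to cancel the term proportional to $\Gamma$ in Eq. (14).

Finally, a radial integration by parts gives, for any smooth function $G(p)$,

$$
\langle G\,{\cal D}_pE\rangle=T\langle({\cal D}_p+3)G\rangle . \tag{15}
$$

We apply this identity with $G=\frac23{\cal D}_nE+\frac19{\cal D}_pE$. The second average in Eq. (14) then becomes

$$
\frac{2}{3T}\big\langle({\cal D}_nE)({\cal D}_pE)\big\rangle
=\Big\langle\Big(\frac23{\cal D}_p{\cal D}_n+2{\cal D}_n+\frac19{\cal D}_p^2+\frac13{\cal D}_p\Big)E\Big\rangle-\frac{\langle p^2V^2\rangle}{9T}. \tag{16}
$$

All the derivatives now combine into ${\cal D}={\cal D}_n+\frac13{\cal D}_p$, the generator of an adiabatic compression. With both susceptibilities taken at the same density, our main result is

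$$
\ln\frac{\chi}{\chi_{\rm Yosida}}=-\frac{\pi^2T^3}{60\,n\,m\,c^5}\,{\cal B}(T)+O(T^5), \tag{17}
$$

where

$$
{\cal B}(T)=\big\langle{\cal D}({\cal D}+1)E\big\rangle+\frac1T\big\langle V^2Q\big\rangle,
\qquad
Q=\frac{y^2}{3}-\frac{p^2}{9}+\Lambda(s)(p+sy)^2 . \tag{18}
$$

No expansion in the interaction has been made. The first two terms of ${\cal B}(T)={\cal B}(0)+O(T)$ give the exact $T^3$ and $T^4$ corrections to the Yosida law.

For the leading term, we write $E_p\simeq\Delta+(p-k_0)^2/2m^*$ and denote density derivatives by primes. When $k_0>0$, we have $\langle V^2\rangle\simeq T/m^*$, and

$$
{\cal B}(0)=n(n\Delta)''+\frac{1}{m^*}\Big[\Big(nk_0'-\frac{k_0}{3}\Big)^2+\frac{4k_0^2}{45}+\frac{(n\Delta')^2}{3c^2}\Big]. \tag{19}
$$

When $k_0=0$, we have $\langle V^2\rangle\simeq3T/m^*$, and

$$
{\cal B}(0)=n(n\Delta)''+\frac{(n\Delta')^2}{m^*c^2}. \tag{20}
$$

Equation (18) also holds at the coupling that separates these two cases, where the minimum is quartic.

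Two checks are immediate. For a free atom, $E_p=p^2/2m-\mu$, the bracket in Eq. (11) vanishes identically, as it must. For $k_0>0$, the leading phonon-bogolon amplitude is given by Eq. (10) of the arXiv version of Ref. [13]. Its forward value, averaged over directions, is $q{\cal B}(0)/2nmc$, in agreement with our Eq. (19). The leading energy shift is thus implicit in that work. A microscopic check of both orders in Eq. (17) is given in Sec. IV.

The form of Eq. (18) allows us to determine the sign of the deviation. Writing $p=(p+sy)-sy$ and using the Cauchy-Schwarz inequality, we have

$$
p^2\le\Big(\frac1\Lambda+3s^2\Big)\Big[\Lambda(p+sy)^2+\frac{y^2}{3}\Big]. \tag{21}
$$

The first factor is at most 8, by Eq. (13) and $|s|<1$. Therefore

$$
Q\ge\frac{p^2}{8}-\frac{p^2}{9}\ge0 , \tag{22}
$$

and the second term of Eq. (18) always suppresses $\chi$.

At unitarity, scale invariance requires $E_p=n^{2/3}e(p/n^{1/3})$ for some function $e$. This gives ${\cal D}E=\frac23E$, and hence

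$$
{\cal B}(T)\ge\frac{10}{9}\langle E\rangle\ge\frac{10}{9}\Delta>0 . \tag{23}
$$

Thus $\chi<\chi_{\rm Yosida}$ at all sufficiently low temperatures, whatever the shape of the dispersion. The inequality found in Ref. [6] at higher temperatures also holds arbitrarily close to $T=0$, where its origin is the phonon gas.

To make this explicit, we set $\mu=\xi\varepsilon_F$ and $mc^2=2\mu/3$. Since $k_0\propto n^{1/3}$, the first square in Eq. (19) vanishes. We obtain $\chi/\chi_{\rm Yosida}=1-A_{\rm u}(T/T_F)^3+O(T^4)$, with

$$
A_{\rm u}=\frac{\pi^4}{160}\Big(\frac3\xi\Big)^{3/2}\Big[\frac{5\Delta}{3\mu}+\frac{m}{m^*}\Big(\frac{\Delta^2}{3\mu^2}+\frac{2k_0^2}{15m\mu}\Big)\Big]. \tag{24}
$$

The measured values $\xi=0.376$ [19] and $\Delta=0.44\varepsilon_F$ [20] give $A_{\rm u}>26$ from the first term alone. With $k_0=0.92k_F$ [13,20], the estimate $m^*=0.56m$ [13,21] gives $A_{\rm u}\simeq53$. A dispersion of BCS form has $m^*=0.26m$ and gives $A_{\rm u}\simeq83$.

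The expansion requires $T\ll m^*c^2$, which is roughly $0.1T_F$. In this range the deviation is of order one percent or less, consistent with the low-temperature agreement reported in Ref. [6].

Away from unitarity, we write $\Delta=\varepsilon_F\,d(x)$ with $x=(k_Fa_s)^{-1}$. The only term of Eqs. (19) and (20) that is not manifestly positive is

$$
n(n\Delta)''=\frac{\varepsilon_F}{9}\big[10\,d-6x\,d_x+x^2d_{xx}\big], \tag{25}
$$

where subscripts denote derivatives. The suppression therefore holds on the whole BCS side, $x\le0$, provided that the gap is an increasing convex function of $x$. This is the case at weak coupling, where $d\propto e^{\pi x/2}$. In that limit, $1/m^*=v_F^2/\Delta$ and $c=v_F/\sqrt3$, with $v_F=k_F/m$. The term $4k_0^2/45$ then dominates Eq. (19), giving

$$
\ln\frac{\chi}{\chi_{\rm Yosida}}\simeq-\frac{\sqrt3\,\pi^4}{100}\,\frac{T^3}{\varepsilon_F^2\Delta}. \tag{26}
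$$

As $T\to0$, this power law exceeds the exponentially small Fermi-liquid correction of Ref. [11].

Equation (17) also shows that the spin gap does not follow the order parameter. When ${\cal B}>0$, it corresponds to an increase of the gap by ${\cal E}{\cal B}/2nmc^2\propto T^4$. The order parameter, in contrast, decreases as $T^2$. Indeed, Eq. (7) gives the thermal phase fluctuation $\langle\varphi^2\rangle_T=mT^2/12nc$, which reduces it by the familiar factor $1-mT^2/6nc$.

## IV. Spin susceptibility up to $T_c$ in the BEC regime

When $0<k_Fa_s\ll1$, we can go beyond the low-temperature expansion. The gas consists of molecules of mass $2m$, density $n_B=n/2$, and binding energy $E_b=1/ma_s^2$. Since $T_c\simeq0.218T_F\ll E_b$, unpaired atoms are exponentially rare throughout the superfluid phase. Thus $T\chi=2b_{1/2}$ holds up to $T_c$ and somewhat above it.

The molecule-molecule and atom-molecule couplings are

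$$
g_B=\frac{2\pi a_{dd}}{m},\qquad g=\frac{3\pi a_{ad}}{m},\qquad r\equiv\frac{g}{g_B}\simeq2.95, \tag{27}
$$

where $a_{dd}\simeq0.6a_s$ [22] and $a_{ad}\simeq1.18a_s$ [23]. The molecular chemical potential is $\mu_B=2\mu+E_b$. At $T=0$, to first order in these couplings,

$$
mc^2=\frac{g_Bn_B}{2},\qquad E_p=\frac{p^2}{2m}+\frac{E_b}{2}+(2r-1)mc^2 . \tag{28}
$$

Atoms are now allowed to be supersonic. They are only weakly damped, and we use the real part of their ground-state energy in Eq. (2), including its higher-order corrections.

The first-order energy $gn_B$ depends only on the total density, so it cancels from $\chi/\chi_{\rm Yosida}$. Two contributions remain: the thermal shift of $\mu$, and the thermal part of the second-order atom-molecule energy.

We first take $T\ll T_c$, with $T/mc^2$ arbitrary. Bogoliubov theory then applies [24], with

$$
\omega_q=\sqrt{\varepsilon^B_q(\varepsilon^B_q+2g_Bn_B)},\qquad \varepsilon^B_q=\frac{q^2}{4m}.
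$$

Differentiating the thermal free energy with respect to $n_B$ gives

$$
\delta\mu=\frac12\sum_{\mathbf q}N_q\frac{\partial\omega_q}{\partial n_B}=\frac{g_B}{2}\sum_{\mathbf q}\frac{\varepsilon_q^B}{\omega_q}N_q . \tag{29}
$$

For the second contribution, we repeat the steps leading to Eq. (10). The vertex $M$ is replaced by $g$, and $D$ is replaced by the density propagator $2n_B\varepsilon_q^B/(\nu^2+\omega_q^2)$. The resulting energy shift is

$$
\delta E=g^2n_B\sum_{\mathbf q}\frac{\varepsilon_q^B}{\omega_q}N_q
\Big\langle\frac{1}{\omega_q-\varepsilon_q-\mathbf p\cdot\mathbf q/m}-\frac{1}{\omega_q+\varepsilon_q-\mathbf p\cdot\mathbf q/m}\Big\rangle, \tag{30}
$$

with $\varepsilon_q=q^2/2m$. The left-hand side of Eq. (9) is nonsingular, so the poles can be taken as principal values, both here and in the part absorbed into $E_p$. For an atom at rest, Eq. (30) reduces to the thermal Fröhlich self-energy of Ref. [16]. For $\chi$, the average over the atomic motion must be kept.

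With $v_T=\sqrt{2T/m}$, this Gaussian average is

$$
\Big\langle{\rm P}\frac{1}{\Omega-\mathbf p\cdot\mathbf q/m}\Big\rangle=\frac{2}{qv_T}F\Big(\frac{\Omega}{qv_T}\Big),\qquad F(z)=e^{-z^2}\int_0^ze^{t^2}dt, \tag{31}
$$

where $F$ is Dawson's function. We now use $\ln(\chi/\chi_{\rm Yosida})=(\delta\mu-\delta E)/T$, and set $q=4mck$ and $\tau=T/mc^2$. This yields

$$
\ln\frac{\chi}{\chi_{\rm Yosida}}=\frac{64(mc)^3}{\pi^2n}\,\Phi(\tau), \tag{32}
$$

where

$$
\Phi(\tau)=\frac1\tau\int_0^\infty\frac{k^3\,dk}{\sqrt{1+k^2}}\;
\frac{1-\dfrac{2r^2}{k\sqrt{2\tau}}\big[F(z_-)-F(z_+)\big]}{e^{4k\sqrt{1+k^2}/\tau}-1},
\qquad z_\pm=\frac{\sqrt{1+k^2}\pm2k}{\sqrt{2\tau}} . \tag{33}
$$

At fixed $\tau$, the neglected terms are smaller by the Bogoliubov expansion parameter $(n_Ba_s^3)^{1/2}$.

When $\tau\ll1$, the integral is dominated by $k\sim\tau$. The expansion $F(z)\simeq1/2z+1/4z^3$ reduces the numerator in Eq. (33) to $1-4r^2(1+3\tau)$. Therefore

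$$
\ln\frac{\chi}{\chi_{\rm Yosida}}=-\frac{\pi^2T^3}{60nc^3}\Big[4r^2-1+12r^2\frac{T}{mc^2}+O(\tau^2)\Big], \tag{34}
$$

which is negative, since $4r^2-1\simeq34$.

This result provides an independent test of Sec. III. For the dispersion (28), we have $y=(2r-1)mc$ and $p+sy=2rp$. Using $\langle p^2\rangle=3mT$ and $\langle p^4\rangle=15m^2T^2$, we find

$$
\begin{aligned}
\langle{\cal D}({\cal D}+1)E\rangle&=2(2r-1)mc^2+\tfrac53T,\\
\langle V^2Q\rangle/T&=(2r-1)^2mc^2-\tfrac53T+12r^2T+O(T^2).
\end{aligned} \tag{35}
$$

Their sum is ${\cal B}=(4r^2-1)mc^2+12r^2T$. The general formula (17) thus reproduces both terms of the microscopic result (34).

When $\tau\gg1$, the integral is dominated by $k\sim\sqrt\tau$. The term containing $F$ is then of relative order $r^2/\tau$, and $\Phi\simeq\sqrt{\pi\tau}\,\zeta(3/2)/32$. Using $n_B=\zeta(3/2)(mT_c/\pi)^{3/2}$, we obtain

$$
\ln\frac{\chi}{\chi_{\rm Yosida}}\simeq\frac{mc^2}{T_c}\sqrt{\frac{T}{T_c}}\simeq0.29\,k_Fa_s\sqrt{\frac{T}{T_c}} . \tag{36}
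$$

Equation (36) remains the leading term when $T$ is comparable to $T_c$. There, Hartree-Fock theory gives $\mu_B=g_Bn_B[1+(T/T_c)^{3/2}]$ to first order in $k_Fa_s$ [24], while $\delta E$ is of higher order. The resulting $\delta\mu/T$ coincides with Eq. (36). Hence Eq. (32) gives the leading deviation over the entire superfluid phase.

Above $T_c$, the same order gives $\mu_B=\mu_{\rm id}(T)+2g_Bn_B$, where $\mu_{\rm id}$ is the chemical potential of the ideal Bose gas. Then

$$
\ln\frac{\chi}{\chi_{\rm Yosida}}\simeq\frac{mc^2+\mu_{\rm id}(T)/2}{T}. \tag{37}
$$

Since $\mu_{\rm id}(T_c)=0$, Eqs. (36) and (37) join continuously, without the jump produced by the ETMA. The critical region, of relative width $k_Fa_s$, is not resolved at this order.

Equations (34) and (36) have opposite signs. The continuous function $\Phi$ therefore has a zero, and $\chi$ crosses $\chi_{\rm Yosida}$ at a temperature proportional to $mc^2\propto k_Fa_sT_F$. At low temperatures, phonons raise the energy of an unpaired atom and suppress $\chi$. At higher temperatures, the exchange energy of thermal molecules raises $\mu$ and favors dissociation. A suppression relative to Eq. (2) near $T_c$ is thus not a general feature of the crossover.

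## V. Summary

We have obtained the first two corrections to the Yosida law for a superfluid Fermi gas at arbitrary interaction strength, Eqs. (17) and (18). They are of order $T^3$ and $T^4$, and they are fixed by the ground-state equation of state and the bogolon dispersion. They arise from thermal phonons. Bogolon collisions give exponentially smaller corrections, and singlet pairs drop out at the two-body level.

The leading correction suppresses $\chi$ at unitarity and in the BCS and BEC limits. It does so on the whole BCS side if the gap is increasing and convex in $(k_Fa_s)^{-1}$. In the BEC regime, Eq. (32) describes the whole superfluid phase and shows that the suppression turns into an enhancement before $T_c$ is reached.

These results are asymptotically exact consequences of assumptions (i)–(iii), which we have not derived from Eq. (1). We have not established the sign of ${\cal B}$ at every intermediate coupling. The region near $T_c$ at unitarity also lies outside our expansions, and it still requires numerical methods.

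Equation (17) gives such methods a low-temperature benchmark with no adjustable parameter. Its coefficient can also be tested without resolving an exponentially small $\chi$. By Eqs. (7) and (11), a small density $n_{\rm qp}$ of bogolons, introduced for example by spin imbalance, shifts the collisionless sound velocity at fixed $\mu$ by $\delta c/c={\cal K}n_{\rm qp}/2n$.

## References

[1] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[2] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).

[3] C. Sanner *et al.*, Phys. Rev. Lett. **106**, 010402 (2011).

[4] Y. Long, F. Xiong, and C. V. Parker, Phys. Rev. Lett. **126**, 153402 (2021).

[5] K. Yosida, Phys. Rev. **110**, 769 (1958).

[6] H. Tajima, R. Hanai, and Y. Ohashi, Phys. Rev. A **93**, 013610 (2016); arXiv:1510.04401.

[7] T. Enss and R. Haussmann, Phys. Rev. Lett. **109**, 195303 (2012).

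[8] G. Wlazłowski, P. Magierski, J. E. Drut, A. Bulgac, and K. J. Roche, Phys. Rev. Lett. **110**, 090401 (2013).

[9] S. Jensen, C. N. Gilbreth, and Y. Alhassid, Phys. Rev. Lett. **124**, 090604 (2020); for the continuum limit, see arXiv:2408.16676.

[10] L. Rammelmüller, Y. Hou, J. E. Drut, and J. Braun, Phys. Rev. A **103**, 043330 (2021).

[11] A. J. Leggett, Phys. Rev. **140**, A1869 (1965).

[12] L. D. Landau and I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. **19**, 637 (1949).

[13] Y. Castin, A. Sinatra, and H. Kurkjian, Phys. Rev. Lett. **119**, 260402 (2017); arXiv:1707.09774; erratum, Phys. Rev. Lett. **123**, 239904 (2019).

[14] A. Nicolis and R. Penco, Phys. Rev. B **97**, 134516 (2018).

[15] B. Fåk, T. Keller, M. E. Zhitomirsky, and A. L. Chernyshev, Phys. Rev. Lett. **109**, 155305 (2012).

[16] J. Levinsen, M. M. Parish, R. S. Christensen, J. J. Arlt, and G. M. Bruun, Phys. Rev. A **96**, 063622 (2017).

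[17] H. Leutwyler and A. V. Smilga, Nucl. Phys. B **342**, 302 (1990).

[18] D. T. Son and M. Wingate, Ann. Phys. (N.Y.) **321**, 197 (2006).

[19] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[20] A. Schirotzek, Y. Shin, C. H. Schunck, and W. Ketterle, Phys. Rev. Lett. **101**, 140403 (2008).

[21] Y. Nishida and D. T. Son, Phys. Rev. Lett. **97**, 050403 (2006).

[22] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[23] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[24] L. Pitaevskii and S. Stringari, *Bose-Einstein Condensation* (Oxford University Press, Oxford, 2003).
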